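\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{DIGITS OF POLYLOGARITHMIC CONSTANTS IN ANY BASE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be the real part of $\sum_{k\ge1}R(k)x^k$, where $R\in\Q(k)$ and
$x$ is algebraic, $|x|<1$. We prove that in every integer base the digits of
$\alpha$ at position $n$ can be extracted, in the sense of Bailey, Borwein and
Plouffe, with $O(n^{4/3+\varepsilon})$ bit operations and $(\log n)^{O(1)}$ bits
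of memory. The base need not be related to $x$. This applies to the decimal
digits of $\zeta(3)$, $\zeta(5)$, Catalan's constant, and the volume of any
hyperbolic $3$-manifold.
\end{abstract}

\section{Introduction}

From the identity
\[
\sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)^2}
=\Im\left(3\Li_2\Big(\frac{1+i}2\Big)-\Li_2\Big(\frac{1+i}4\Big)
+\frac32\Li_2\Big(\frac{-i}2\Big)\right),
\]
where $\Li_s(z)=\sum_{k\ge1}z^k/k^s$, Broadhurst \cite{Broadhurst} deduced that a
distant binary digit of Catalan's constant can be found in nearly linear time and
with almost no memory. He did the same for $\zeta(3)$ and $\zeta(5)$.

The mechanism, due to Bailey, Borwein and Plouffe \cite{BBP}, is seen in the
congruence
\begin{equation}\label{eq:BBP}
2^n\Li_2(\tfrac12)\equiv\sum_{k\le n}\frac{2^{n-k}\bmod k^2}{k^2}
+\sum_{k>n}\frac{2^{n-k}}{k^2}\pmod 1 .
\end{equation}
The first sum needs only integers of $O(\log n)$ bits, and few terms of the second
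matter. Now replace $2^n$ by $10^n$. Between $k=n$ and $k\approx n\log_210$ we
meet the terms $5^n/(k^22^{k-n})$. They are not small, and their denominators do
not fit into the memory. Zudilin \cite{Zudilin} describes the same obstacle for
$\pi$ in base $5$.

One may look for a formula adapted to the new base, but for $\pi$ the most natural
candidates were excluded in \cite{BBG}. Or one may use series of another kind, as
did Plouffe \cite{Plouffe}, Bellard \cite{Bellard} and Gourdon \cite{Gourdon}.
Bellard's algorithm is what led Almkvist, Krattenthaler and Petersson \cite{AKP}
to their series $\sum_k S(k)\big/\binom{mk}{pk}a^k$. On this route the time has
stayed quadratic, up to logarithmic factors.

We therefore ask whether the original series can be made to work in a foreign
base. It can, and the quadratic bound falls for all such series at once. The table
compares algorithms with polylogarithmic memory. (Bellard and Gourdon count word
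operations.)

\begin{center}
\begin{tabular}{l|c|l|l}
numbers & base & time & \\ \hline
$\pi$, $\pi^2$, $\log2$ & 2 & $n\log^3n$ & \cite{BBP}\\
Catalan's constant, $\zeta(3)$, $\zeta(5)$ & 2 & $n\log^3n$ & \cite{Broadhurst}\\
$\pi$, $\pi^2$, $\zeta(3)$ & any & $n^3\log^3n$ & \cite{Plouffe}\\
$\pi$ & any & $n^2$ & \cite{Bellard}\\
$\pi$ & 10 & $n^2\log\log n/\log^2n$ & \cite{Gourdon}\\
all sums $\sum R(k)x^k$ & any & $n^{4/3+\varepsilon}$ & Theorem~\ref{T1}
\end{tabular}
\end{center}

\section{Extracting the digits}\label{sec:idea}

We first outline the method for $10^n\Li_2(\frac12)$, ignoring factors
$n^\varepsilon$. The proofs are in Section~\ref{sec:proof}.

Only $O(n)$ terms of the series matter. Cut them into $t\approx n/L$ blocks of
length $L$. The block beginning at $K$ contributes $W\beta$, where
\[
W=\frac{10^n}{2^{K+L}},\qquad \beta=\sum_{K\le k<K+L}\frac{2^{K+L-k}}{k^2}.
\]
If the residues of $\lfloor W\rfloor$ were cheap, we could proceed as in
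\eqref{eq:BBP}. We settle for a very poor substitute, an integer $U$ with
$|W-U|$ as large as $2^L$. It can be chosen so that each residue of $U$ costs
about $n/L$ operations. All the products $U\beta$ are then found modulo $1$ in
time $n^2/L$.

There remains the sum of the products $(W-U)\beta$. Here $1/k^2$ is needed to only
about $L$ bits, so we may replace it by a polynomial in $k$ with coefficients in
$\Z[\frac12]$. The sum becomes a dyadic number of about $L$ bits, and its
fractional part can be read off from its residues modulo about $L$ primes
$m\approx L$. Modulo $m$ a polynomial is periodic. Hence a single pass through $m$
terms serves all the blocks, although together they have about $n$ terms. The
residues of the $t$ numbers $W-U$ cost $t^2$ more. The total time is
\[
n^2/L+L(L+t^2),
\]
which is of order $n^{4/3}$ for $L=n^{2/3}$.

\begin{remark}
Adding up partial fractions modulo $1$, one prime at a time, is the device of
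\cite{Plouffe,Bellard}. The idea of trading a high power in a denominator for many
smaller moduli is found in Croot \cite{Croot}, the closest predecessor of our
method. He extracts digits of an $n$-digit integer, given by a short straight-line
program, in nearly linear time and with memory $n^{2/3+o(1)}$. Such trades also
underlie the conversion from residues to digits in logarithmic space and
polynomial time \cite{CDL,HAB}. Lemma~\ref{L4} below is a form of Hensel lifting,
in which a program is run on truncated power series as in Strassen
\cite{Strassen}.
\end{remark}

\section{The case of an arbitrary algebraic argument}

Consider a number
\begin{equation}\label{eq:alpha}
\alpha=\Re\Big(\lambda\sum_{k=1}^\infty c_kx^k\Big),
\end{equation}
where $\lambda$ and $x$ are algebraic, $0<|x|<1$, and the $c_k$ are rational.
Nothing is assumed about the conjugates of $x$. Let $\|\cdot\|$ denote the
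distance to the nearest integer. Our main result is the following.

\begin{theorem}\label{T1}
Fix $\alpha$ as in \eqref{eq:alpha}, an integer $b\ge2$, and $\varepsilon,A>0$. In
each of the two cases below there is a deterministic algorithm which, given $n$,
uses $(\log n)^{O(1)}$ bits of memory and finds a rational number $\gamma$ with
\[
\|b^n\alpha-\gamma\|\le2^{-(\log n)^A}.
\]
\begin{itemize}
\item[\rm(a)] If $c_k=R(k)$, where $R\in\Q(k)$ has no pole at a positive integer,
it takes $O(n^{4/3+\varepsilon})$ bit operations.
\item[\rm(b)] If the numerator and denominator of $c_k$ can be computed in time
$(\log(k+2))^{O(1)}$, it takes $O(n^{3/2+\varepsilon})$ bit operations.
\end{itemize}
\end{theorem}

As in \cite{BBP}, the number $\gamma$ gives the digits of $\alpha$ just after
position $n$, unless they are followed by a run of digits $0$, or of digits $b-1$,
reaching to the end of the chosen precision. The implied constants, including the
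exponent of $\log n$, depend on all the fixed data. They are far too large for
practical use, and we make no claim that $4/3$ is the best exponent.

Let $\mathcal B$ be the set of linear combinations, with algebraic coefficients, of
the series in (a). It is closed under taking real and imaginary parts, and the
bound in (a) holds for each of its real elements. Here are some examples.

\begin{example}
Every sum $\sum_kR(k)B^{-k}$ with an integer $|B|\ge2$ lies in $\mathcal B$. Thus
a formula of the type considered in \cite{BBP}, in one base, gives time
$O(n^{4/3+\varepsilon})$ in all bases. By \cite[Section~2]{Broadhurst}, Catalan's
constant, $\zeta(3)$ and $\zeta(5)$ are finite sums of such series, with
$B\in\{16,16^3,16^5\}$.
\end{example}

\begin{example}
Algebraic numbers lie in $\mathcal B$, by the geometric series. So do their
logarithms, since any of them is an integer multiple of $\log(1-u)=-\Li_1(u)$ with
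$u$ algebraic and as small as we please. The series of \cite{AKP} are integrals
over $[0,1]$ of rational functions with rational coefficients. By partial
fractions they lie in $\mathcal B$, whether or not their sum is $\pi$.
\end{example}

\begin{example}
For small $u,v$ we have Abel's identity
\begin{multline*}
\log(1-u)\log(1-v)=\Li_2\Big(\frac u{1-v}\Big)+\Li_2\Big(\frac v{1-u}\Big)\\
-\Li_2\Big(\frac{uv}{(1-u)(1-v)}\Big)-\Li_2(u)-\Li_2(v).
\end{multline*}
So $\mathcal B$ contains all products of two logarithms of algebraic numbers, and
hence the Bloch--Wigner dilogarithm
$\mathcal D(z)=\Im\Li_2(z)+\arg(1-z)\log|z|$ for algebraic $|z|<1$. The relations
$\mathcal D(z)=-\mathcal D(1/z)=-\mathcal D(1-z)$ and
$2\mathcal D(e^{\pi i/3})=3\mathcal D(e^{2\pi i/3})$ (see \cite{Zagier}) extend
this to all algebraic $z$. The volume of a complete hyperbolic $3$-manifold of
finite volume is a rational combination of such values \cite{NY}. It therefore
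lies in $\mathcal B$.
\end{example}

\begin{example}
Part (b) converts between bases. If each binary digit of $\alpha$ is computable in
polylogarithmic time, as for $\sum_{p\text{ prime}}2^{-p}$, then the decimal
digits can be extracted in time $O(n^{3/2+\varepsilon})$.
\end{example}

\section{Proof of the Theorem}\label{sec:proof}

We reduce Theorem~\ref{T1} to Theorem~\ref{T2}, which supplies the integers $U$ of
Section~\ref{sec:idea}, and to Lemma~\ref{L3}. Both will follow from
Lemma~\ref{L4}. The only outside results needed are the prime number theorem and
the fact that primality can be decided in polynomial time \cite{AKS}.

Throughout, $n$ is sufficiently large. A quantity is \emph{small} if it is at most
a fixed power of $\log n$, and $\Ot(T)$ means $T$ times a small factor. A rational
number is \emph{short} if its numerator and denominator have a small number of
bits. \emph{All algorithms below use small memory}, and all bounds are uniform in
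the indices and primes that occur. Put $\sigma=2/3$ in case (a) and $\sigma=1/2$
in case (b). Fix an integer $h\ge\max(30,15/\varepsilon)$, and let
\[
\eta=1/h^2,\qquad L=\lceil n^\sigma\rceil,\qquad r=\lceil n^{(1-\sigma)/h}\rceil .
\]

\medskip
Long numbers will never be stored. We describe them by programs. A \emph{scheme of
length} $s\le n^{O(1)}$ is a sequence of at most $s$ instructions, each of which
writes into a register either a short rational constant, or the sum, difference or
product of two registers. We require that
\begin{itemize}
\item the number of registers is small;
\item the depth is small (the depth is the length of the longest chain of
instructions in which each uses the result of the one before);
\item an algorithm, the \emph{generator}, produces the instructions in order, in
time $\Ot(s)$.
\end{itemize}
The \emph{value} of the scheme is the result of its last instruction. Its
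\emph{bad primes} are those dividing the denominator of one of its constants. We
say that a number has \emph{cost} $s$ if it is given as the value of a scheme of
length $\Ot(s)$, and we then speak of the bad primes of the number.

Three facts will be used constantly. If $\xi$ has cost $s$, and $m$ is a short
integer with no bad prime factor, then $\xi\bmod m$ is found in time $\Ot(s)$ by
running the scheme modulo $m$. A power of $\xi$ with exponent $n^{O(1)}$ also has
cost $s$, by repeated squaring. A sum or product of $u$ numbers of cost $s$ has
cost $us$: use a balanced binary tree and traverse it depth first, which adds
$O(\log u)$ to the depth and to the number of registers.

For a positive integer $H$, we say that $\xi$ has \emph{size} $H$ if
$2^H\xi\in\Z$ and $|\xi|\le2^H$. Finally, let $Q$ be a short positive integer,
$a=\lceil\log_2Q\rceil$, and let $g\le n^{O(1)}$ be a power of $2$. The number
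\begin{equation}\label{eq:iota}
\iota_g(Q)=2^{-a}\prod_{0\le l<\log_2g}\Big(1+(1-Q/2^a)^{2^l}\Big)
=\frac{1-(1-Q/2^a)^g}{Q}
\end{equation}
lies in $2^{-ag}\Z$, has cost $1$ with no bad prime other than $2$, and satisfies
$1-2^{-g}\le Q\,\iota_g(Q)\le1$.

\medskip
We now cut the series into blocks. Write $c_k=P_k/Q_k$ with $Q_k>0$. In case (a) we
take $P_k=P(k)$ and $Q_k=Q(k)$ with $P,Q\in\Z[k]$; positivity is achieved by
multiplying both by the denominator. Since $\log(1+|c_k|)=o(k)$, there is $N=O(n)$
such that the terms with $k>N$ contribute at most $2^{-n}$ to $b^n\alpha$. For
$k\le N$ the integers $P_k,Q_k$ are short. Partition $\{1,\dots,N\}$ into
$t=O(n^{1-\sigma})$ intervals
\[
I_i=[K_i,K_{i+1}),\qquad 0\le i<t,
\]
of length at most $L$. In case (b) all but the last have length $L$. In case (a)
we want $\lceil\log_2Q(k)\rceil$ to have a constant value $a_i$ on $I_i$. Since $Q$
is a polynomial, this function of $k\le N$ changes only $O(\log n)$ times. We find
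and store the places where it changes, in time $\Ot(n)$, and cut each of the
resulting intervals into blocks of length $L$ and at most one shorter block. In
both cases $K_i$ (and $a_i$) can be found from $i$ in small time.

Write $x=y/D$, where $D$ is a positive integer and $y$ is an algebraic integer of
degree $d$. For $\omega\in\Z[y]$, let $(\omega)_j$, $0\le j<d$, be its coordinates
in the basis $1,y,\dots,y^{d-1}$. Define
\[
u_{kj}=\big(D^Lx^{k-K_i}\big)_j\quad(k\in I_i),\qquad
W_{ij}=b^nD^{-L}\Re\big(\lambda x^{K_i}y^j\big).
\]
The $u_{kj}$ are integers, bounded by $2^{O(L)}$. By repeated squaring in $\Z[y]$
they have cost $1$ and no bad primes. We have
\begin{equation}\label{eq:blocks}
b^n\alpha=\sum_{i,j}W_{ij}\sum_{k\in I_i}u_{kj}c_k+O(2^{-n}).
\end{equation}

Let $B$ be a fixed multiple of $2D$, to be chosen in the proof of
Theorem~\ref{T2}. Divide the first $hr$ primes not dividing $B$ into $h$
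consecutive groups $\mathcal P_1,\dots,\mathcal P_h$ of $r$ primes each. Let
$\mathcal P$ consist of all these primes and the prime factors of $B$. Its
elements are $\Ot(r)$, and can be listed in time $\Ot(r)$. Choose a small integer
$v\ge1$ with $2^v\ge Q_k$ for all $k\le N$, and put
\[
E=\prod_{p\in\mathcal P}p^v,\qquad H=\lceil n^{\sigma+5/h}\rceil .
\]
Then $E$ has cost $r$, and $\log E=\Ot(r)$.

\begin{theorem}\label{T2}
For each $i,j$ there are an integer $U_{ij}$ and a number $Z_{ij}$ of size $H$,
both of cost $n^{1-\sigma+1/h}$ and with bad primes in $\mathcal P$, such that
\[
|W_{ij}-EU_{ij}-Z_{ij}|\le2^{-n^{\sigma+1/h}}.
\]
\end{theorem}

\begin{lemma}\label{L3}
Let $\xi$ have size $X$, where $n^{1/2}\le X\le n$, and put
$Y=\lceil n^{2\eta}X\rceil$. Suppose that $\xi\bmod m$ can be computed in time $T$
for every prime $m\in(Y,2Y]$. Then $\xi$ can be computed modulo $1$, to any small
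number of bits, in time $\Ot(Y(T+Y))$.
\end{lemma}

Granting these, we complete the proof of Theorem~\ref{T1}. Let $g$ be the power of
$2$ with $2H\le g<4H$, and set
\[
\Sigma_1=\sum_{i,j}\sum_{k\in I_i}\frac{EU_{ij}u_{kj}P_k}{Q_k},\qquad
\Sigma_2=\sum_{i,j}Z_{ij}\sum_{k\in I_i}u_{kj}P_k\,\iota_g(Q_k).
\]
Replacing $W_{ij}$ by $EU_{ij}+Z_{ij}$ in \eqref{eq:blocks} causes an error of at
most $2^{O(L)-n^{\sigma+1/h}}$. Replacing $1/Q_k$ by $\iota_g(Q_k)$ in the terms
with $Z_{ij}$ causes an error of at most $2^{O(L)+H-g}$. Hence
\begin{equation}\label{eq:split}
b^n\alpha=\Sigma_1+\Sigma_2+O(2^{-L}).
\end{equation}

The sum $\Sigma_1$ is treated as in \eqref{eq:BBP}. By trial division write
$Q_k=Q'Q''$, where $Q'$ is composed of primes of $\mathcal P$ and $Q''$ is prime to
them. The integer $EU_{ij}u_{kj}P_k$ is $0$ modulo $Q'$, because $Q'\mid E$. Its
residue modulo $Q''$ is given by the schemes. The Chinese remainder theorem yields
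its residue modulo $Q_k$. We add the resulting fractions modulo $1$, rounding each
to $(\log n)^A+O(\log n)$ bits. The time is
\begin{equation}\label{eq:time1}
\Ot\big(n^{2-\sigma+1/h}\big).
\end{equation}

The number $\Sigma_2$ has size $\Ot(H)$, so Lemma~\ref{L3} applies to it with
$X=\lceil n^{\sigma+6/h}\rceil$ and $Y\le n^{\sigma+7/h}$. We must compute
$\Sigma_2\bmod m$ for a prime $m\in(Y,2Y]$. Such a prime is not in $\mathcal P$,
and does not divide the norm of $y$.

In case (b) we find each $Z_{ij}\bmod m$ once, and then run through $I_i$. This
takes time $T=\Ot(tn^{1/2+1/h}+n)=\Ot(n^{1+1/h})$. So $\Sigma_2$ is found modulo
$1$ in time $\Ot(n^{3/2+8/h})$. With \eqref{eq:split} and \eqref{eq:time1}, this
proves (b).

In case (a) we use periodicity. By \eqref{eq:iota}, for $k\in I_i$ we have
$P_k\,\iota_g(Q_k)=\rho_{a_i}(k)$, where
\[
\rho_a(k)=2^{-a}P(k)\prod_{0\le l<\log_2g}\Big(1+(1-Q(k)/2^a)^{2^l}\Big)
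\]
is a polynomial with coefficients in $\Z[\frac12]$. Its residue modulo $m$ depends
only on $k\bmod m$, and is found in small time. We work in the ring $\Z[y]/m\Z[y]$,
in which $x=yD^{-1}$ is a unit, and put
\[
F_a(K)=\sum_{0\le k<K}\rho_a(k)x^k .
\]
Then
\begin{equation}\label{eq:ends}
\Sigma_2\equiv\sum_{i,j}Z_{ij}
\Big(D^Lx^{-K_i}\big(F_{a_i}(K_{i+1})-F_{a_i}(K_i)\big)\Big)_j\pmod m .
\end{equation}
If $K=um+w$ with $0\le w<m$, periodicity gives
\begin{equation}\label{eq:period}
F_a(K)=\Big(\sum_{0\le l<u}x^{lm}\Big)F_a(m)+x^{um}F_a(w),
\end{equation}
and the geometric sum takes $O(\log n)$ ring operations, by doubling.

The right-hand side of \eqref{eq:ends} is a sum of $2t$ contributions, one for each
pair $(i,K)$ with $K\in\{K_i,K_{i+1}\}$. We treat the $O(\log n)$ values of $a$ in
turn. First we compute and store $F_a(m)$. Then we visit the pairs with $a_i=a$ in
the lexicographic order of $(K\bmod m,\,i,\,K)$. The list of pairs is not stored:
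each time, the next pair is found by inspecting all $2t$ of them. We keep a running
sum $F_a(w)$, in which $w$ only increases. On reaching a pair we advance $w$ to
$K\bmod m$, apply \eqref{eq:period}, compute the $d$ residues $Z_{ij}\bmod m$, and
add the contribution. Altogether
\[
T=\Ot\big(m+t^2+tn^{1/3+1/h}\big)=\Ot\big(n^{2/3+7/h}\big).
\]
By Lemma~\ref{L3}, $\Sigma_2$ is found modulo $1$ in time $\Ot(n^{4/3+14/h})$. With
\eqref{eq:split} and \eqref{eq:time1}, this proves (a).\qed

\medskip
The two auxiliary results depend on the following lemma, which we prove last. It
says that a number can be reduced, roughly, modulo a high power, at no increase in
cost.

\begin{lemma}\label{L4}
Let $q\ge2$ be a short integer, and $1\le e\le n^2$. Let $\xi$ have cost $s$, with
no bad prime dividing $q$. Then there is an integer $[\xi]_{q,e}$, of cost $s$ and
without bad primes, such that
\[
[\xi]_{q,e}\equiv\xi\pmod{q^e},\qquad \big|[\xi]_{q,e}\big|\le2^{en^\eta}.
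\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T2}]
We approximate $W=W_{ij}$ by $E$ times a dyadic number. Then we split off integers
$h$ times, dividing the size by almost $r$ each time.

\smallskip
\emph{Step 1. A rational approximation.} With $\theta_l=\Re(\lambda y^l)$ we have
\begin{equation}\label{eq:W}
W=b^nD^{-K_i-L}\sum_{l=0}^{d-1}\big(y^{K_i+j}\big)_l\,\theta_l .
\end{equation}
The coefficients of the $\theta_l$ have cost $1$ and are $2^{O(n)}$. So there is a
constant $C$ such that errors of $2^{-Cn}$ in the $\theta_l$ change $W$ by at most
$2^{-n}$.

Let $\theta$ be one of the real algebraic numbers $\theta_l$, and $d_0$ its degree.
Fix an integer $\mu\ge2$ with $d_0\le\mu^{\eta/2}$. By Hermite interpolation there
is a unique polynomial $\varphi$ of degree less than $\mu d_0$ with
\[
\varphi(z)\equiv\theta'\pmod{(z-\theta')^\mu}
\]
for every conjugate $\theta'$ of $\theta$. By uniqueness, $\varphi\in\Q[z]$. Choose
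$C_0\ge1$ with $|\varphi(z)-\theta|\le C_0|z-\theta|^\mu$ for $|z-\theta|\le1$, and
a rational $z_0$ with $C_0|z_0-\theta|\le\frac12$. We take $B$ to be a multiple of
$2D$ and of the denominators of $z_0$ and of the coefficients of $\varphi$, for
all $l$. By induction, the iterates $z_{f+1}=\varphi(z_f)$ satisfy
\[
C_0|z_f-\theta|\le2^{-\mu^f},\qquad z_f\in B^{-(\mu d_0)^f}\Z .
\]
For the least $f$ with $\mu^f\ge Cn$, the number $z_f$ has cost $1$, and
$(\mu d_0)^f\le(C\mu n)^{1+\eta/2}$. Substituting these approximations in
\eqref{eq:W}, we obtain a number
\[
W'\in B^{-J}\Z,\qquad J=\lceil n^{1+\eta}\rceil,\qquad |W-W'|\le2^{-n},
\]
of cost $1$, whose bad primes divide $B$.

\smallskip
\emph{Step 2. A dyadic approximation to $W/E$.} Put $G=\lceil n^{1+3\eta}\rceil$
and
\[
W''=W'\,\frac{2^G-[2^G]_{B,J}}{2^G}.
\]
The numerator is divisible by $B^J$, so $W''\in2^{-G}\Z$. Also
$|W'-W''|\le2^{O(n)+Jn^\eta-G}\le2^{-n}$. Now let
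\[
\xi_0=W''\prod_{p\in\mathcal P}\iota_{g_0}(p^v),
\]
where $g_0=O(n)$ is a power of $2$ so large that
$|W''|\,|\mathcal P|\,2^{-g_0}\le2^{-n}$. Then
\begin{equation}\label{eq:xi0}
|W-E\xi_0|\le3\cdot2^{-n}.
\end{equation}
The number $\xi_0$ has cost $r$, and its bad primes divide $B$. It has size
$G+\Ot(rn)$, hence also size $H_0=\lceil rn^{1+4\eta}\rceil$.

\smallskip
{\it Step 3. Splitting off an integer.} For $1\le l\le h$ put
\[
e_l=\lceil n^{2\eta}H_{l-1}/r\rceil,\qquad H_l=\lceil n^{2\eta}e_l\rceil .
\]
Thus $H_l\sim n^{4\eta}H_{l-1}/r$. Since $h\ge30$, the $H_l$ decrease, and
\[
H_h\sim n^{\sigma+4/h+4\eta+(1-\sigma)/h}.
\]
It follows that
\begin{equation}\label{eq:sizes}
n^{\sigma+4/h}\le e_l\le H_l\le H_0\le n^2,\qquad H_h+\log_2E\le H .
\end{equation}

Suppose that $\xi=\xi_{l-1}$ has size $H_{l-1}$ and cost $r^l$, and that its bad
primes divide $B$ or lie in $\mathcal P_1\cup\dots\cup\mathcal P_{l-1}$. Write
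$e=e_l$, and define
\[
M=\prod_{p\in\mathcal P_l}p^e,\qquad V=\xi\cdot\big(M-[M]_{2,H_{l-1}}\big).
\]
Then $M$ has cost $r$, and $V$ is an integer of cost $r^l$, with the same bad
primes as $\xi$. As $M\ge2^{re}\ge2^{n^{2\eta}H_{l-1}}$, we have
\begin{equation}\label{eq:VM}
|\xi-V/M|\le2^{(1+n^\eta-n^{2\eta})H_{l-1}}\le2^{-H_{l-1}}.
\end{equation}

For $p\in\mathcal P_l$, the number
$p^eV/M=V\prod_{p'\in\mathcal P_l\setminus\{p\}}(1/p')^e$ has cost $r^l$, and $p$
is not one of its bad primes. So we may define
\[
V_p=\big[p^eV/M\big]_{p,e},\qquad
U_l=\frac VM-\sum_{p\in\mathcal P_l}\frac{V_p}{p^e}.
\]
The denominator of $U_l$ divides $M$. By the choice of $V_p$, it is divisible by no
$p\in\mathcal P_l$. Hence $U_l$ is an integer. To return to a dyadic number, put
\[
\xi_l=\sum_{p\in\mathcal P_l}\frac{V_p}{p^e}\cdot
\frac{2^{H_l}-[2^{H_l}]_{p,e}}{2^{H_l}}\ \in\ 2^{-H_l}\Z .
\]
This differs from $\sum_pV_p/p^e$ by at most $r2^{2en^\eta-H_l}\le2^{-e}$. In
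particular $|\xi_l|\le r2^{en^\eta}+1\le2^{H_l}$, so $\xi_l$ has size $H_l$. By
\eqref{eq:VM},
\begin{equation}\label{eq:step}
|\xi_{l-1}-U_l-\xi_l|\le2^{-H_{l-1}}+2^{-e_l}.
\end{equation}
Both $U_l$ and $\xi_l$ are sums of at most $r+1$ numbers of cost $r^l$, so they have
cost $r^{l+1}$. Their bad primes divide $B$ or lie in
$\mathcal P_1\cup\dots\cup\mathcal P_l$. The construction can therefore be
repeated. Since $h$ is fixed, the depths, the numbers of registers, the memory of
the generators and the factors hidden in $\Ot$ all remain small.

Finally take $U_{ij}=U_1+\dots+U_h$ and $Z_{ij}=E\xi_h$. They have cost
$r^{h+1}=O(n^{1-\sigma+1/h})$, and $Z_{ij}$ has size $H$ by \eqref{eq:sizes}. By
\eqref{eq:xi0}, \eqref{eq:sizes} and \eqref{eq:step},
\[
|W-EU_{ij}-Z_{ij}|\le3\cdot2^{-n}+2hE\,2^{-n^{\sigma+4/h}}
\le2^{-n^{\sigma+1/h}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L3}]
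Let $M$ be the product of the primes in $(Y,2Y]$. It has cost $Y$, and $M\ge2^Y$ by
the prime number theorem. Put $V=\xi\cdot(M-[M]_{2,X})$. This is an integer, and as
in \eqref{eq:VM} we have $|\xi-V/M|\le2^{-X}$. By partial fractions,
\[
\frac VM\equiv\sum_{m}\frac{v_m}m\pmod1,\qquad
v_m\equiv-\xi\,[M]_{2,X}\,(M/m)^{-1}\pmod m,
\]
where $m$ runs over the prime factors of $M$. The residues of $[M]_{2,X}$ and of
$M/m$ take time $\Ot(Y)$, and that of $\xi$ takes time $T$. We add the fractions
$v_m/m$ modulo $1$ as they are found, with $O(\log n)$ guard bits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L4}]
We may assume that all constants of the scheme for $\xi$ are integers. Indeed, let
$c$ be the denominator of a constant. Starting from an inverse $w$ of $c$ modulo
$q$, the map $w\mapsto w(2-cw)$, which squares $1-cw$, gives an inverse modulo
$q^e$ in $\lceil\log_2e\rceil$ steps. Using it in place of $1/c$ changes neither the
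cost nor the class of $\xi$ modulo $q^e$.

Let $z_j\in\Z$ be the result of the $j$-th instruction and $d_j$ its depth,
constants having depth $0$. Let $\Delta\ge1$ be a small integer bounding all $d_j$.
For $\Lambda\ge2$, call a family of integers $(w_j)$ an
\emph{$(a,\Lambda)$-approximation} if
\[
w_j\equiv z_j\pmod{q^a},\qquad |w_j|\le\Lambda
\]
for all $j$, and $w_j=z_j$ whenever the instruction is a constant. Keeping the
constants, and reducing all other $z_j$ modulo $q$, we get a
$(1,\Lambda_0)$-approximation with $\Lambda_0$ short. Put
$\nu=(\Delta+1)^{\lceil4/\eta\rceil}$, which is small. We first show how to
multiply $a$ by $\nu$, then bound the growth of $\Lambda$, and then check that the
process is a scheme.

\smallskip
\emph{Step 1. Raising the modulus.} Given an $(a,\Lambda)$-approximation, define
polynomials $z_j(\tau)$ as follows. For a constant, $z_j(\tau)=z_j$. If
$z_j=z_k\circ z_l$, where $\circ$ is one of the three operations, let
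\begin{equation}\label{eq:deform}
z_j(\tau)=z_k(\tau)\circ z_l(\tau)+(1-\tau)\delta_j,\qquad
\delta_j=w_j-(w_k\circ w_l).
\end{equation}
Each $\delta_j$ is divisible by $q^a$. By induction on $j$,
\[
z_j(0)=w_j,\qquad z_j(1)=z_j,\qquad z_j(\tau)\in\Z[q^a\tau].
\]
Let $w_j'$ be the sum of the coefficients of $1,\tau,\dots,\tau^{\nu-1}$ in
$z_j(\tau)$. The omitted coefficients are divisible by $q^{a\nu}$, so
$w_j'\equiv z_j\pmod{q^{a\nu}}$. For constants, $w_j'=z_j$.

\smallskip
\emph{Step 2. The growth.} Put $\varrho=(4\Lambda)^{-\Delta-1}$. We claim that, for
complex $|\tau|\le\varrho$,
\begin{equation}\label{eq:disc}
|z_j(\tau)-w_j|\le(4\Lambda)^{d_j+1}\varrho\le1 .
\end{equation}
This is clear for constants. Otherwise $d_j\ge1$, and \eqref{eq:deform} gives
\[
z_j(\tau)-w_j=\big(z_k(\tau)\circ z_l(\tau)\big)-(w_k\circ w_l)-\tau\delta_j .
\]
By induction, $z_k(\tau)$ and $z_l(\tau)$ differ from $w_k$ and $w_l$ by at most
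$(4\Lambda)^{d_j}\varrho\le1$. Also $|\delta_j|\le2\Lambda^2$. So the right-hand
side is bounded by
\[
3\Lambda(4\Lambda)^{d_j}\varrho+2\Lambda^2\varrho\le(4\Lambda)^{d_j+1}\varrho,
\]
which proves \eqref{eq:disc}.

By Cauchy's inequality, the coefficient of $\tau^f$ in $z_j(\tau)$, $f\ge1$, is at
most $\varrho^{-f}$ in absolute value. As $\varrho^{-1}\ge64$, we get
\[
|w_j'|\le\Lambda+2\varrho^{1-\nu}\le\tfrac14\varrho^{-\nu}.
\]
Thus $(w_j')$ is an $(a\nu,\Lambda')$-approximation with
$4\Lambda'=(4\Lambda)^{\nu(\Delta+1)}$.

We perform $\kappa=\lceil\log_\nu e\rceil$ such rounds, and let $[\xi]_{q,e}$ be the
final approximation to the result of the last instruction. It is congruent to $\xi$
modulo $q^e$. Its absolute value is at most $2^S$, where
\[
S=\nu^\kappa(\Delta+1)^\kappa\log_2(4\Lambda_0)
\le(\nu e)^{1+\eta/4}\log_2(4\Lambda_0)\le en^\eta,
\]
because $e^{\eta/4}\le n^{\eta/2}$, while $\nu$ and $\log\Lambda_0$ are small.

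\smallskip
\emph{Step 3. The new scheme.} We run all rounds together, in one pass through the
old scheme. For an old register holding $z_j$ we keep the $\kappa+1$ successive
approximations to $z_j$, and the $\kappa$ polynomials $z_j(\tau)$ modulo
$\tau^\nu$. This needs $O((\kappa+1)\nu)$ new registers, a small number.

An old instruction $z_j=z_k\circ z_l$ is replaced as follows. First the residue
$z_j\bmod q$ is inserted as a constant. The new generator knows this residue,
since it can run the old scheme modulo $q$ as it goes. Then, for each round in
turn, we compute $\delta_j$, the polynomial \eqref{eq:deform} modulo $\tau^\nu$,
and $w_j'$. These use only the data kept for $z_k$ and $z_l$, and the approximation
to $z_j$ from the preceding round. For an old constant, all the data are constants.
So each old instruction gives $O((\kappa+1)\nu^2)$ new ones, and all new constants
are short integers.

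Label each new instruction by the pair consisting of $d_j$ and the number of the
round. Along a chain of dependent instructions neither entry decreases, and the
label stays the same for only $O(\nu)$ steps. Hence the depth is
$O(\nu(\Delta+\kappa))$, which is small. We have constructed a scheme of length
$\Ot(s)$ for $[\xi]_{q,e}$, and the lemma is proved.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKS}
M. Agrawal, N. Kayal and N. Saxena, {\em PRIMES is in P},
Ann.\ of Math.\ {\bf 160} (2004), 781--793.

\bibitem{AKP}
G. Almkvist, C. Krattenthaler and J. Petersson, {\em Some new formulas for $\pi$},
Experiment.\ Math.\ {\bf 12} (2003), 441--456.

\bibitem{BBP}
D. Bailey, P. Borwein and S. Plouffe, {\em On the rapid computation of various
polylogarithmic constants}, Math.\ Comp.\ {\bf 66} (1997), 903--913.

\bibitem{Bellard}
F. Bellard, {\em Computation of the $n$'th digit of $\pi$ in any base in
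$O(n^2)$}, manuscript, 1997, {\tt https://bellard.org/pi/}.

\bibitem{BBG}
J. M. Borwein, D. Borwein and W. F. Galway, {\em Finding and excluding $b$-ary
Machin-type individual digit formulae}, Canad.\ J. Math.\ {\bf 56} (2004),
897--925.

\bibitem{Broadhurst}
D. J. Broadhurst, {\em Polylogarithmic ladders, hypergeometric series and the ten
millionth digits of $\zeta(3)$ and $\zeta(5)$}, 1998, arXiv:math/9803067.

\bibitem{CDL}
A. Chiu, G. Davida and B. Litow, {\em Division in logspace-uniform $NC^1$},
Theor.\ Inform.\ Appl.\ {\bf 35} (2001), 259--275.

\bibitem{Croot}
E. Croot, {\em Memory efficient arithmetic}, 2003, arXiv:math/0302315.

\bibitem{Gourdon}
X. Gourdon, {\em Computation of the $n$-th decimal digit of $\pi$ with low
memory}, manuscript, 2003.

\bibitem{HAB}
W. Hesse, E. Allender and D. A. M. Barrington, {\em Uniform constant-depth
threshold circuits for division and iterated multiplication},
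J. Comput.\ System Sci.\ {\bf 65} (2002), 695--716.

\bibitem{NY}
W. D. Neumann and J. Yang, {\em Bloch invariants of hyperbolic $3$-manifolds},
Duke Math.\ J. {\bf 96} (1999), 29--59.

\bibitem{Plouffe}
S. Plouffe, {\em On the computation of the $n$'th decimal digit of various
transcendental numbers}, 1996, arXiv:0912.0303.

\bibitem{Strassen}
V. Strassen, {\em Vermeidung von Divisionen}, J. Reine Angew.\ Math.\ {\bf 264}
(1973), 184--202.

\bibitem{Zagier}
D. Zagier, {\em The dilogarithm function}, in: Frontiers in Number Theory, Physics,
and Geometry II, Springer, Berlin, 2007, 3--65.

\bibitem{Zudilin}
W. Zudilin, {\em A BBP-style computation for $\pi$ in base $5$}, 2024,
arXiv:2409.10097.

\end{thebibliography}
\end{document}
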